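\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Rational cycles of quadratic polynomials \\ and equations of Fermat type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_c(z)=z^2+c$ with $c\in\Q$. Flynn, Poonen, and Schaefer conjectured that $f_c$ has no rational cycle of length greater than~$3$. We prove this, for all cycle lengths at once, when the odd part of the denominator of $c$ is an $r$th power with $r\in\{8,12,16,\dots\}$. There is no restriction on the numerator or on the set of primes dividing the denominator. For every exponent $r\notin\{1,2,4\}$, we show that all rational cycles have length a power of~$2$, apart from the $3$-cycle of $z^2-\frac{29}{16}$. The proofs are unconditional. A descent reduces them to equations of Fermat type and to five elliptic curves of rank~$0$.
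\end{abstract}

\subjclass[2020]{37P05, 37P35, 11D41, 14G05}
\keywords{Periodic points, Quadratic polynomials, Descent, Fermat equations}

\maketitle

\section{Introduction}

Let $c\in\Q$ and let $f_c(z)=z^2+c$. A \emph{rational cycle of length $N$} is a sequence of distinct numbers $x_i\in\Q$, indexed by $i\in\Z/N\Z$, such that $f_c(x_i)=x_{i+1}$. Its members are called \emph{periodic}, and a point with finite forward orbit is called \emph{preperiodic}. The conjecture of Morton and Silverman \cite{MS94} predicts a bound for $N$ that does not depend on~$c$. Flynn, Poonen, and Schaefer \cite{FPS} proposed the following exact form.

\begin{conjecture}\label{C:FPS}
For every $c\in\Q$, all rational cycles of $f_c$ have length at most~$3$.
\end{conjecture}

One approach is to fix the length. Morton \cite{Morton} excluded length~$4$, and length~$5$ was excluded in \cite{FPS}. Stoll \cite{Stoll} excluded length~$6$, assuming the Birch and Swinnerton-Dyer conjecture and the expected analytic properties of an $L$-series. Another approach is to treat all lengths for a restricted set of parameters. Hutz and Ingram \cite{HI} checked Conjecture~\ref{C:FPS} for $c$ of height up to $10^8$, and Eliahou and Fares \cite{EF} proved it when the denominator of $c$ has at most two distinct prime factors. For general $c$, there are bounds for $N$ in terms of the smallest primes not dividing the denominator \cite{MS94}, or of the number of primes dividing it \cite{CG,Ben07}.

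Looper \cite{Looper} deduced the existence of a uniform bound from a generalization of the $abc$ conjecture, and proofs of the $abc$ conjecture and of Vojta's conjecture have just been announced \cite{OpenAI}. The existence of a bound does not settle Conjecture~\ref{C:FPS}, which allows no exceptions, and we make no use of these results.

Write $\Delta(c)$ for the largest odd divisor of the denominator of $c$ in lowest terms. We prove Conjecture~\ref{C:FPS} for a class of parameters in which $\Delta(c)$ may be divisible by any finite set of odd primes.

\begin{theorem}\label{T:main}
Let $r\ge8$ be a multiple of~$4$, and suppose that $\Delta(c)$ is an $r$th power. Then all rational cycles of $f_c$ have length at most~$2$, except for the cycle $-\frac14\mapsto-\frac74\mapsto\frac54$ for $c=-\frac{29}{16}$. In particular, Conjecture~\ref{C:FPS} holds for~$c$.
\end{theorem}

Lengths $1$ and $2$ do occur: take $c=\frac14-m^{-2r}$ and $c=-\frac34-m^{-2r}$, respectively, with $m$ odd. For the other exponents, apart from $1$, $2$, and~$4$, we exclude every length that is not a power of~$2$.

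\begin{theorem}\label{T:odd}
Let $r\notin\{1,2,4\}$ be a positive integer, and suppose that $\Delta(c)$ is an $r$th power. Then the length of every rational cycle of $f_c$ is a power of~$2$, with the same single exception.
\end{theorem}

Poonen \cite[Thms.~1--3]{Poonen} showed that if $f_c$ has no rational cycle of length greater than~$3$, then it has at most nine preperiodic points in $\PP^1(\Q)$. This gives:

\begin{corollary}
Under the hypothesis of Theorem~\ref{T:main}, the polynomial $f_c$ has at most nine preperiodic points in $\PP^1(\Q)$.
\end{corollary}

These results fall short of the full conjecture. The parameters that they cover form a sparse set, and the method does not exclude any cycle length when $\Delta(c)$ is only known to be a square or a fourth power.

Both theorems are reduced to a Diophantine statement that involves neither $c$ nor~$N$. For $k\ge2$, define the group
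\[
G_k=\{x\in\Q^\times : k\mid v_p(x)\text{ for all odd primes }p\}=\langle-1,2\rangle\cdot\Q^{\times k}\,.
\]

\begin{theorem}\label{T:dioph}
Let $k\ge3$ and $\lambda\in G_k$.
\begin{enumerate}[\upshape(1)]
\item If $1-\lambda\in G_k$, then $\lambda\in\{-1,\frac12,2\}$.
\item If $k$ and $v_2(\lambda)$ are even and $1-\lambda\in G_2$, then $\lambda=-1$.
\end{enumerate}
\end{theorem}

Part (1) is a reformulation of theorems of Wiles, Ribet, and Darmon and Merel, together with classical results for small exponents. Part (2) also uses a theorem of Bennett and Skinner.

The closest earlier work is that of Zhang \cite{Zhang}. He proved uniform boundedness for $z^d+c$ with $d\ge4$ over each number field, by showing that periodic points give rise to points on finitely many twists of the Fermat curve of degree $d-1$. The idea of passing from periodic points to Fermat curves through their valuations is due to him. For $d=2$ his curve is a line, and the exponent has to come from the denominator of $c$ instead. Moreover, his construction uses three $d$th roots of unity different from~$1$. We replace it by two others: a ratio of differences when $N$ has an odd divisor greater than~$1$, and a cross-ratio of two periodic points and the negatives of two others when $N$ is a power of~$2$. To obtain an exact result, we then use an odd prime of bad reduction to rule out the values of $\lambda$ that Theorem~\ref{T:dioph} permits.

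Section~\ref{S:local} collects the facts on valuations that are needed for both theorems. In Section~\ref{S:proofs}, we deduce Theorems~\ref{T:main} and~\ref{T:odd} from Theorem~\ref{T:dioph}, which is proved in Section~\ref{S:dioph}.

\section{Properties of the preperiodic points of $f_c$}\label{S:local}

We fix $c\in\Q$ and write $f=f_c$. Let $\mathcal P$ be the set of preperiodic points of $f$ in~$\Q$. It is stable under $f$ and under $x\mapsto-x$. Everything in this section rests on the identity
\begin{equation}\label{E:diff}
f(x)-f(y)=(x-y)(x+y)\,.
\end{equation}

We begin with the primes of good reduction. The first lemma belongs to the theory of dynamical units; see Morton and Silverman \cite{MS95} and Benedetto \cite{Ben01}.

\begin{lemma}\label{L:good}
Let $(x_i)_{i\in\Z/N\Z}$ be a rational cycle, and let $i\ne j$ in $\Z/N\Z$. Then $x_i+x_j\ne0$. If $p$ is a prime with $v_p(c)\ge0$, then
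\begin{enumerate}[\upshape(1)]
\item $v_p(x_i)\ge0$ and $v_p(x_i+x_j)=0$;
\item $v_p(x_i-x_j)$ depends only on $\gcd(i-j,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{E:diff} $N$ times and dividing by $x_i-x_j$, we obtain
\[
\prod_{t=0}^{N-1}(x_{i+t}+x_{j+t})=1\,.
\]
In particular, $x_i+x_j\ne0$. If $v_p(c)\ge0$, then the points of the cycle are roots of the monic polynomial $f^N(z)-z\in\Z_p[z]$, so they lie in~$\Z_p$. All factors of the product are therefore $p$-adic units. This proves~(1).

By (1) and \eqref{E:diff}, the quantity $w(t)=v_p(x_{i+t}-x_i)$ is independent of~$i$. Writing $x_{at}-x_0$ as a telescoping sum shows that $w(at)\ge w(t)$ for every integer $a\ge1$. If $\gcd(t,N)=\gcd(t',N)$, then each of $t$ and $t'$ is a multiple of the other in $\Z/N\Z$, and so $w(t)=w(t')$.
\end{proof}

At an odd prime of bad reduction, the preperiodic points are arranged like the ends of a binary tree. This description is well known; compare \cite{CG}. Part~(1) of the next lemma is the case $d=2$ of a distance formula in \cite[Section~2]{Zhang}.

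\begin{lemma}\label{L:bad}
Let $p$ be a prime with $v_p(c)<0$, and assume that $\mathcal P\ne\emptyset$. Then $v_p(c)=-2e$ for an integer $e\ge1$, and $v_p(x)=-e$ for all $x\in\mathcal P$. If $p$ is odd, then the following hold, where in each case the $z_i$ are distinct elements of~$\mathcal P$.
\begin{enumerate}[\upshape(1)]
\item $v_p(z_1-z_2)$ is divisible by~$e$.
\item The differences $z_1-z_2$, $z_1-z_3$, $z_2-z_3$ do not all have the same valuation.
\item The products
\[
(z_1-z_2)(z_3-z_4)\,,\qquad (z_1-z_3)(z_2-z_4)\,,\qquad (z_1-z_4)(z_2-z_3)
\]
do not all have the same valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v_p$. If $2v(x)<v(c)$, then $v(f^n(x))=2^nv(x)\to-\infty$. If $2v(x)>v(c)$, then $v(f(x))=v(c)$, and the previous case applies to $f(x)$. Hence $2v(x)=v(c)$ for all $x\in\mathcal P$.

Now let $p$ be odd. For $x,y\in\mathcal P$, write $x\sim y$ if $v(x-y)>-e$. This is an equivalence relation. Both $x-y$ and $x+y$ have valuation at least $-e$. Their sum $2x$ has valuation $-e$, and by \eqref{E:diff} their product has valuation at least $-e>-2e$. So exactly one of them has valuation~$-e$. It follows that $y\sim x$ or $y\sim-x$, so there are only two equivalence classes. It also follows that
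\begin{equation}\label{E:expand}
v\bigl(f(x)-f(y)\bigr)=v(x-y)-e\qquad\text{if $x\sim y$ and $x\ne y$.}
\end{equation}
Since differences of elements of $\mathcal P$ have valuation at least $-e$, for $x\ne y$ there is a smallest $n\ge0$ with $f^n(x)\not\sim f^n(y)$. Then \eqref{E:expand} gives $v(x-y)=(n-1)e$, which proves~(1).

If the three differences in (2) had the same valuation $(n-1)e$, then the points $f^n(z_1)$, $f^n(z_2)$, $f^n(z_3)$ would be pairwise inequivalent. This is impossible, so (2) holds.

Permuting the $z_i$ permutes the products in (3) up to sign. We may thus assume that $v(z_1-z_2)$ is the largest of the six valuations $v(z_i-z_j)$. By (2) and the ultrametric inequality,
\[
\alpha:=v(z_1-z_3)=v(z_2-z_3)\qquad\text{and}\qquad\beta:=v(z_1-z_4)=v(z_2-z_4)
\]
are both strictly smaller than $v(z_1-z_2)$. Also $v(z_3-z_4)\ge\min\{\alpha,\beta\}$. The first product therefore has valuation greater than $\alpha+\beta$, while the other two have valuation $\alpha+\beta$.
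\end{proof}

It remains to consider the parameters with no odd prime of bad reduction. For these, Conjecture~\ref{C:FPS} is known \cite{EF}. We include a short argument that also identifies the cycles of length~$3$.

\begin{lemma}\label{L:two}
If $\Delta(c)=1$ and $f$ has a rational cycle of length $N\ge3$, then $c=-\frac{29}{16}$ and the cycle consists of $-\frac14$, $-\frac74$, and~$\frac54$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:good}, the sum of two distinct points of the cycle lies in $\pm2^{\Z}$. Note that three distinct numbers have three distinct pairwise sums. If $v_2(c)\ge0$, then all these sums are $\pm1$, which is impossible for $N\ge3$. So by Lemmas~\ref{L:good} and~\ref{L:bad}, we have $x_i=a_i/2^e$ with $e\ge1$ and odd integers~$a_i$. If $i\ne j$ and $a_i\equiv a_j\pmod4$, then $a_i+a_j\equiv2\pmod4$, whence $a_i+a_j=\pm2$. Each of the two odd classes modulo~$4$ therefore contains at most two of the~$a_i$. Thus $N\le4$. There are no rational cycles of length~$4$ by \cite[Thm.~4]{Morton}, so $N=3$.

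Put $s_i=x_i+x_{i+1}$. By \eqref{E:diff}, we have $s_i=(x_{i+2}-x_{i+1})/(x_{i+1}-x_i)$, and so $s_i+1=-1/s_{i+2}$. Then both $s_i$ and $s_i+1$ lie in $\pm2^{\Z}$, which forces $s_i\in\{1,-\frac12,-2\}$. The map $s\mapsto-1/(s+1)$ permutes these three values cyclically, so each of them occurs. This determines the three points of the cycle, and $3c=\sum x_i-\sum x_i^2=-\frac{87}{16}$.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:odd}}\label{S:proofs}

In this section we take Theorem~\ref{T:dioph} for granted. Suppose that $\Delta(c)$ is an $r$th power with $r\notin\{1,2,4\}$, and let $(x_i)$ be a rational cycle of length $N\ge3$. By Lemma~\ref{L:two}, we may assume that $\Delta(c)>1$. We fix a prime $p_0$ dividing $\Delta(c)$ and set
\[
k=\frac{r}{\gcd(r,2)}\ge3\,.
\]
If $p\mid\Delta(c)$ and $v_p(c)=-2e$, then $r\mid2e$, so $k\mid e$. Applying Lemma~\ref{L:bad}(1) to $x_i$ and~$\pm x_j$ gives
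\begin{equation}\label{E:div}
k\mid v_p(x_i-x_j)\quad\text{and}\quad k\mid v_p(x_i+x_j)\qquad\text{for all $i\ne j$ and all $p\mid\Delta(c)$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:odd}]
Suppose that $N=mq$ with $m\ge3$ odd. The points $x_0$, $x_q$, $x_{2q}$ are distinct, and $\gcd(q,N)=\gcd(2q,N)=q$. Consider
\[
\lambda=\frac{x_q-x_0}{x_{2q}-x_0}\,,\qquad 1-\lambda=\frac{x_{2q}-x_q}{x_{2q}-x_0}\,.
\]
By Lemma~\ref{L:good}(2), both numbers are units at every odd prime not dividing $\Delta(c)$. By \eqref{E:div}, their valuations at the other odd primes are divisible by~$k$. So both lie in $G_k$, and Theorem~\ref{T:dioph}(1) gives $\lambda\in\{-1,\frac12,2\}$. But then $\lambda$ and $1-\lambda$ are units at~$p_0$, contrary to Lemma~\ref{L:bad}(2).
\end{proof}

When $N$ is a power of~$2$, there are no three distinct indices whose differences all have the same greatest common divisor with~$N$. We use sums of periodic points to get around this.

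\begin{proof}[Proof of Theorem \ref{T:main}]
Here $k=r/2$ is even and at least~$4$. By the proof just given, $N$ is a power of~$2$, so $N\ge4$. By Lemma~\ref{L:good}(1) and \eqref{E:div}, the three numbers
\[
(x_0+x_1)(x_2+x_3)\,,\qquad (x_0+x_2)(x_1+x_3)\,,\qquad (x_0+x_3)(x_1+x_2)
\]
lie in $G_k$. Two of them have $2$-adic valuations of the same parity. So there is an ordering $(h,i,j)$ of $\{1,2,3\}$ such that
\[
\lambda=\frac{(x_0+x_j)(x_h+x_i)}{(x_0+x_i)(x_h+x_j)}\in G_k
\]
has even $2$-adic valuation. Expanding the products, we find that
\begin{equation}\label{E:cross}
1-\lambda=\frac{(x_0-x_h)(x_j-x_i)}{(x_0+x_i)(x_h+x_j)}\,.
\end{equation}
The pair $(h,|i-j|)$ is one of $(1,1)$, $(2,2)$, $(3,1)$. Since $N$ is a power of~$2$, in each case $\gcd(h,N)=\gcd(i-j,N)$. By Lemma~\ref{L:good}(2), the numerator in \eqref{E:cross} has even valuation at every odd prime not dividing $\Delta(c)$. As $k$ is even, \eqref{E:div} shows that the same holds at the primes dividing $\Delta(c)$. The denominator lies in $G_k\subseteq G_2$. Hence $1-\lambda\in G_2$, and Theorem~\ref{T:dioph}(2) gives $\lambda=-1$.

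Now put $(z_1,z_2,z_3,z_4)=(x_0,x_h,-x_i,-x_j)$. These are elements of $\mathcal P$, and they are distinct by the first assertion of Lemma~\ref{L:good}. The three products in Lemma~\ref{L:bad}(3) are
\[
(x_0-x_h)(x_j-x_i)\,,\qquad (x_0+x_i)(x_h+x_j)\,,\qquad (x_0+x_j)(x_h+x_i)\,,
\]
and they are in the ratio $(1-\lambda:1:\lambda)=(2:1:-1)$. So they have the same valuation at~$p_0$, which contradicts that lemma.
\end{proof}

\begin{remark*}
The choice of $(h,i,j)$ matters, because Theorem~\ref{T:dioph}(2) is false without the condition on $v_2(\lambda)$. For example, $\lambda=2\cdot13^4$ lies in $G_4$, and $1-\lambda=-239^2$ lies in~$G_2$.
\end{remark*}

\section{Proof of Theorem \ref{T:dioph}}\label{S:dioph}

We first state the results that we quote.

\begin{theorem}\label{T:Fermat}
Let $\ell$ be an odd prime and let $0\le s<\ell$ be an integer. If $A^\ell+B^\ell=2^sC^\ell$ with nonzero integers $A$, $B$, $C$, then $s=1$ and $A=B=C$.
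\end{theorem}

For $\ell=3$, this goes back to Euler and Legendre. In general, the case $s=0$ is due to Wiles \cite{Wiles,TW}, the case $s\ge2$ to Ribet \cite{Ribet}, and the case $s=1$ to Darmon and Merel \cite{DM}.

\begin{theorem}[{\cite[Thm.~1.1]{BS}}]\label{T:BS}
Let $\ell\ge5$ be a prime and let $D\in\{1,2\}$. If $x^\ell+y^\ell=Dz^2$ with nonzero, pairwise coprime integers $x$, $y$, $z$ and $x>y$, then $(\ell,D,x,y)=(5,2,3,-1)$.
\end{theorem}

The case $D=1$ is due to Darmon and Merel \cite{DM} and Poonen \cite{PoonenFermat}. We also need the following elliptic curves, of conductors $32$, $64$, $144$, $576$, and $24$, respectively. All of them have rank~$0$, and their Mordell--Weil groups can be found in \cite{Cremona}.

\begin{lemma}\label{L:curves}
All affine rational points on the curves
\[
y^2=x^3-x\,,\qquad y^2=x^3-4x\,,\qquad y^2=x^3-1\,,\qquad y^2=x^3-8
\]
have $y=0$. The affine rational points on $y^2=x^3-x^2+x$ are $(0,0)$ and $(1,\pm1)$.
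\end{lemma}

The first two curves take care of the exponents divisible by~$4$.

\begin{lemma}\label{L:four}
If $\lambda\in G_4$, $v_2(\lambda)$ is even, and $1-\lambda\in G_2$, then $\lambda=-1$.
\end{lemma}

\begin{proof}
We claim that $u^3-u\notin G_2$ for all $u\in\Q$. Otherwise, after changing the sign of $u$ if necessary, we have $u^3-u=Dy^2$ with $D\in\{1,2\}$ and $y\ne0$. Then $(Du,D^2y)$ lies on $Y^2=X^3-D^2X$, contrary to Lemma~\ref{L:curves}.

By assumption, $\lambda=\pm w^2$ with $w\in G_2$. If $\lambda=w^2$, then $w^3-w=-w(1-\lambda)\in G_2$, which the claim excludes. So $\lambda=-w^2$, and $u=(1+w^2)/(2w)$ lies in~$G_2$. Since
\[
u^3-u=u\Bigl(\frac{w^2-1}{2w}\Bigr)^2\,,
\]
the claim forces $w^2=1$.
\end{proof}

\begin{lemma}\label{L:units}
Let $\ell$ be an odd prime, and let $A>B>0$ be coprime odd integers. Then neither $A^{2\ell}+B^{2\ell}$ nor $A^{2\ell}-B^{2\ell}$ lies in~$G_2$.
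\end{lemma}

\begin{proof}
Otherwise $A^{2\ell}\pm B^{2\ell}=Dz^2$ with $D\in\{1,2\}$ and a nonzero integer~$z$, which is necessarily coprime to $AB$. For $\ell\ge5$, this contradicts Theorem~\ref{T:BS} with $(x,y)=(A^2,\pm B^2)$, since $A^2\ne3$.

Let $\ell=3$, and put $t=(A/B)^2>1$. If the sign is negative, then $(Dt,D^2z/B^3)$ is a point on $y^2=x^3-D^3$ with $y\ne0$, contrary to Lemma~\ref{L:curves}. If the sign is positive, then
\[
(A^2+B^2)(A^4-A^2B^2+B^4)=Dz^2\,.
\]
The second factor equals $(A^2+B^2)^2-3A^2B^2$, and $A^2+B^2$ is coprime to $3AB$. So the two factors are coprime. The second one is odd and positive, hence a square. Then $t(t^2-t+1)$ is a square, and Lemma~\ref{L:curves} gives $t\in\{0,1\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dioph}]
(1) The hypothesis and the conclusion are both invariant under $\lambda\mapsto1/\lambda$ and $\lambda\mapsto1-\lambda$. Using the first substitution, we can arrange that $v_2(\lambda)\ge0$, and then using the second, that $v_2(\lambda)=0$. We show that in this case $\lambda=-1$.

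If $4\mid k$, this follows from Lemma~\ref{L:four}. Otherwise $k$ has an odd prime factor~$\ell$, and $\lambda=-(A/B)^\ell$ with odd integers $A$ and~$B$. The integer $A^\ell+B^\ell=B^\ell(1-\lambda)$ lies in $G_\ell$, so it has the form $2^sC^\ell$ with $0\le s<\ell$ and a nonzero integer~$C$. Theorem~\ref{T:Fermat} gives $A=B$, as required.

(2) If $4\mid k$, we again apply Lemma~\ref{L:four}. Otherwise $2\ell\mid k$ for some odd prime~$\ell$. Since $1-1/\lambda=-(1-\lambda)/\lambda\in G_2$, we may replace $\lambda$ by $1/\lambda$ and assume that $v_2(\lambda)\ge0$. As $v_2(\lambda)$ is even, we can write
\[
\lambda=\varepsilon\,\frac{a^2}{b^2}\,,\qquad\varepsilon=\pm1\,,
\]
where $a$ and $b$ are coprime positive integers in $G_\ell$ and $b$ is odd. The hypothesis on $1-\lambda$ says that $b^2-\varepsilon a^2\in G_2$.

If $a$ is odd, then $a$ and $b$ are $\ell$th powers, and Lemma~\ref{L:units} shows that $a=b$. Since $\lambda\ne1$, we get $\lambda=-1$.

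Suppose finally that $a$ is even. The integer $b^2-\varepsilon a^2$ lies in $G_2$ and is congruent to $1$ modulo~$4$, so it is the square of an odd integer~$z$. Then
\[
\frac{b+z}{2}\cdot\frac{b-z}{2}=\varepsilon\Bigl(\frac a2\Bigr)^2\,.
\]
The two factors on the left are nonzero integers. They are coprime, because their sum $b$ is coprime to~$a$. Their product lies in $G_\ell$, and therefore so does each of them. Thus $\mu=(b+z)/(2b)$ and $1-\mu=(b-z)/(2b)$ both lie in~$G_\ell$. By part~(1), $\mu\in\{-1,\frac12,2\}$, and so
\[
\lambda=4\mu(1-\mu)\in\{-8,1\}\,.
\]
The first value has odd $2$-adic valuation, and the second gives $1-\lambda=0\notin G_2$. So $a$ cannot be even.
\end{proof}

\end{document}
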